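\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{teo}{Theorem}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[teo]{Remark}

\newcommand{\real}{\mathbb R}
\newcommand{\com}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\un}{\mathbf 1}
\newcommand{\M}{\mathcal M}
\newcommand{\E}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{A sharp isoperimetric inequality for free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(P_t)$ be the Poisson semigroup on the von Neumann algebra of the free
group $\FF_n$. We measure the perimeter of a projection $p$ by the coefficient
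of $t\log(1/t)$ in $\tau(pP_t(1-p))$. For every $n\ge2$ we find the exact
isoperimetric profile for almost every level set of an element of the group
algebra, and we prove the corresponding sharp functional inequality for all
self-adjoint operators. The extremal sets change at the trace
\[
a_n=\frac14-\frac{2n-1}{2\pi}\arcsin\frac1{2n-1}.
\]
Below $a_n$ they come from the adjacency operator of the tree, and between
$a_n$ and $1/2$ from a single generator. Arbitrary projections satisfy the same
inequality up to a universal factor. The proof rests on a sharp inequality for
block unitary matrices. It yields a Bobkov-type inequality which contains
optimal hypercontractivity as a limiting case. It also shows that the law of
every nonconstant self-adjoint element of the group algebra dominates a
multiple of the semicircle law on its spectrum.
\end{abstract}

\maketitle

\section{Introduction}

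Let $\FF_n$ be the free group on $n$ generators $g_i$, where $2\le n\le\infty$,
and let $|g|$ be the word length. Let $\M$ be the von Neumann algebra of the
left regular representation $\lambda$, with its canonical trace $\tau$. We
write $x=\sum_g x(g)\lambda(g)$ for $x\in\M$ and call $x$ a polynomial if the
sum is finite. The Poisson semigroup and its energy are
\[
P_t(x)=\sum_g e^{-t|g|}x(g)\lambda(g),\qquad \E(x)=\sum_g|g|\,|x(g)|^2 .
\]
We think of the projections of $\M$ as the subsets of the dual of $\FF_n$. The
\emph{perimeter} of a projection $p$ and the \emph{total variation} of a
self-adjoint $x$ are defined by
\[
\Per(p)=\liminf_{t\to0^+}\frac{\pi\,\tau(pP_t(1-p))}{t\log(1/t)},\qquad
V(x)=\liminf_{\eps\to0^+}\eps^2\int_0^\infty e^{-\eps t}\,\E(e^{itx})\,dt .
\]
If $\E(e^{itx})/t$ has a limit as $t\to\infty$, this limit is $V(x)$. It is the
speed at which the wave $e^{itx}\delta_e$ leaves the root of the Cayley tree.
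For the group $\mathbb Z$ these are the usual notions on the circle: the
perimeter of a finite union of arcs is the number of its endpoints divided by
$2\pi$, and $V(x)=\int|x'|\,d\theta/2\pi$ for smooth $x$.

To describe the isoperimetric profile, put for $0\le y\le1$ and
$0\le\kappa\le\infty$
\begin{equation}\label{param}
\Delta(\kappa,y)=\frac{2(1+y)\kappa^2}{1+\kappa^2},\qquad
\Phi(\kappa,y)=\int_0^\kappa\frac{y\,\Delta(v,y)}{1+y^2v^2}\,dv
=\frac{2(\arctan y\kappa-y\arctan\kappa)}{1-y},
\end{equation}
the last expression being for $y<1$. If $y>0$, then $\Phi$ increases from $0$
to $\pi$. For $3\le m\le\infty$ let $J_m$ be the even $2\pi$-periodic function
such that
\[
J_m(\Phi(\kappa,y))=\Delta(\kappa,y),\qquad y=1-\frac2m,
\]
and set
\[
I_n(a)=\frac1{2\pi}\min\{2,\,J_{2n}(2\pi a)\},\qquad 0\le a\le 1.
\]
The two terms of the minimum agree when $y\kappa^2=1$, that is, at $a_n$ and
$1-a_n$, where
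\[
a_n=\frac14-\frac{2n-1}{2\pi}\arcsin\frac1{2n-1},\qquad
a_\infty=\frac14-\frac1{2\pi}.
\]
Finally let $A_\ell=\sum_{i\le\ell}(\lambda(g_i)+\lambda(g_i)^*)$ for finite
$\ell\le n$. The main result of this paper is the following.

\begin{teo}\label{main}
Let $x\in\M$ be self-adjoint and $p_r=\un_{(r,\infty)}(x)$. Then
\begin{equation}\label{TV}
V(x)\ge\int_\real I_n(\tau(p_r))\,dr .
\end{equation}
If $x$ is a polynomial, then
\begin{equation}\label{iso}
\Per(p_r)\ge I_n(\tau(p_r))\qquad\text{for almost every } r.
\end{equation}
Equality holds in \eqref{iso} for $x=A_1$ whenever
$\tau(p_r)\in[a_n,1-a_n]$ and, if $n<\infty$, for $x=A_n$ whenever
$\tau(p_r)\notin(a_n,1-a_n)$. For each $n$ and each of the two inequalities,
$I_n$ is the largest nonnegative continuous function for which it is valid.
\end{teo}

Thus no single family of half-spaces solves the problem. Level sets of the
adjacency operator are optimal for small traces, and arcs of one generator take
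over at $a_2\approx0.0877$, \dots, $a_\infty\approx0.0908$. Uniformly in $n$,
the profile $I_n(a)$ is comparable to $\min(a,1-a)^{2/3}$. In fact, taking
$\kappa=\tan(\psi/2)$ in \eqref{param} gives
\begin{equation}\label{cycloid}
J_\infty(\psi-\sin\psi)=|e^{i\psi}-1|^2,
\end{equation}
so on $[0,a_\infty]$ the function $I_\infty$ is exactly the isoperimetric
profile of the three-dimensional unit sphere with normalized volume.

Our starting point is the work of Ricard and Xu \cite{rx}, who deduced optimal
$L_2$--$L_q$ hypercontractivity of $(P_t)$ for $q\ge4-\eps_0$ from a sharp
convexity inequality. The full range was recently settled by Xie and Zhang
\cite{xz}. In Gaussian space, hypercontractivity is a consequence of a stronger
geometric fact, the isoperimetric inequality \cite{bob,led}, and our aim is to
find its counterpart for free groups. Isoperimetric statements in a
noncommutative setting were considered by Junge and Zeng \cite{jz}, in the form
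of concentration estimates, and by Shlyakhtenko \cite{sh}, who obtained an
analogue of Bobkov's inequality for the semicircle law. We know of no earlier
determination of a profile for a nonabelian free group.

Theorem~\ref{main} comes from an inequality for matrices.

\begin{teo}\label{matrix}
Let $3\le m\le\infty$. Let $U$ be a unitary matrix, let $(Q_j)$ be a family of
at most $m$ mutually orthogonal projections with sum $1$, and let
$D=\sum_jQ_jUQ_j$. If $\|U-D\|_\HS^2<2$, then $D$ is invertible and
\begin{equation}\label{mat}
\|U-D\|_\HS^2\ge J_m\Big(\arg\frac{\det U}{\det D}\Big).
\end{equation}
\end{teo}

The important feature of \eqref{mat} is that it does not depend on the sizes of
the blocks. Equality occurs for the rank one perturbations of the identity of
$\com^m$ in the direction of the constant vector, and a transposition shows
that the threshold $2$ cannot be raised. These two examples account for the two
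branches of $I_n$.

The passage from matrices to groups goes as follows. We split $\ell_2(\FF_n)$
according to the last letter of a word and apply \eqref{mat} to $e^{ih}$, with
$h\in\M$ self-adjoint. The off-diagonal mass is then essentially
$\E(e^{ih})$. The regularized determinants of the blocks of a letter and of its
inverse are complex conjugates, so only the root contributes to the phase,
which is essentially $\tau(h)$. When $h$ approaches $2\pi p$, the unitary
$e^{ih}$ tends to $1$ while the phase tends to $2\pi\tau(p)$, and this forces a
definite amount of energy to remain. The argument is a quantitative form of
Connes' proof \cite{connes} of the theorem of Pimsner and Voiculescu \cite{pv}
that $C_r^*(\FF_n)$ has no nontrivial projection. Reading a trace as the phase
of a determinant is the idea of the Birman--Krein formula \cite{bk}. On trees,
a closely related identity was used by Banks, Breuer, Garza-Vargas, Seelig and
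Simon \cite{bbgss} to prove gap labelling.

The same argument gives an inequality valid before any limit is taken.

\begin{cor}\label{bobkov}
For every self-adjoint $h\in\M$ with $\E(h)<\infty$,
\begin{equation}\label{bob}
\min\{2,\,J_\infty(\tau(h-\sin h))\}\le\|e^{ih}-1\|_2^2+\E(e^{ih}).
\end{equation}
\end{cor}

With $f=h-\sin h$, the first term on the right is $\tau(J_\infty(f))$ by
\eqref{cycloid}. So \eqref{bob} has the shape of Bobkov's inequality
\cite{bob}: the profile of the mean is at most the mean of the profile plus a
gradient term. It implies the next estimate for arbitrary projections, which is
an analogue of Bourgain's bound on the Fourier tails of Boolean functions
\cite{bou}.

\begin{cor}\label{tail}
There is a universal constant $c>0$ such that for every projection $p\in\M$,
with $a=\min\{\tau(p),1-\tau(p)\}$,
\[
\sum_{|g|>N}|p(g)|^2\ge c\min\Big\{a,\frac{a^{2/3}}N\Big\}
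\quad\text{for all }N\ge1,
\qquad\text{and}\qquad \Per(p)\ge c\,I_n(\tau(p)).
\]
\end{cor}

We have not been able to prove the last inequality with $c=1$. The sharp
constant is obtained for all operators in \eqref{TV}, but in \eqref{iso} only
for level sets of polynomials.

The final section contains the applications. We recover the theorem of Xie and
Zhang from \eqref{bob} by letting $h$ tend to $0$. We then bound spectral
densities from below, and estimate the diameter of the state space of
$C_r^*(\FF_n)$.

\section{The proofs}

We begin with Theorem~\ref{matrix}, then transfer it to $\M$, and finally
identify the perimeter. For $0<y\le1$ define an increasing function $\varphi_y$
on $[0,2]$ by
\[
\varphi_y(\Delta(\kappa,y))=\Phi(\kappa,y).
\]
Note that $\Delta(\kappa,y)\le2$ if and only if $y\kappa^2\le1$, and likewise
with strict inequalities.

\begin{lem}\label{scalar}
The function $\varphi_y$ is convex and vanishes at $0$; in particular it is
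superadditive. For fixed $\delta\in[0,2]$, $\varphi_y(\delta)$ is
nondecreasing in $y$.
\end{lem}

\begin{proof}
By \eqref{param},
\[
\varphi_y'=\frac{\partial_\kappa\Phi}{\partial_\kappa\Delta}
=\frac{y\kappa(1+\kappa^2)}{2(1+y^2\kappa^2)},
\]
which increases with $\kappa$. This proves convexity. For $y<1$ we have
\[
\partial_y\Phi=\frac2{(1-y)^2}\Big[\frac{(1-y)\kappa}{1+y^2\kappa^2}
-\arctan\frac{(1-y)\kappa}{1+y\kappa^2}\Big].
\]
Using first $\arctan v\le v$ and then $y\kappa^2\le1$, we get
\[
\partial_y\Phi\ge\frac{2y\kappa^3}{(1+y^2\kappa^2)(1+y\kappa^2)}
\ge\frac{y\kappa^3}{1+y^2\kappa^2}=\varphi_y'\,\partial_y\Delta .
\]
The derivative of $\varphi_y(\delta)$ in $y$ is the difference of the two
extreme terms. The case $y=1$ follows by continuity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{matrix}]
Write $\mathsf E(X)=\sum_jQ_jXQ_j$ and
$\delta=\delta(U)=\|U-D\|_\HS^2=\Tr(1-D^*D)$. The matrices $(1-Q_j)UQ_j$ and
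$Q_jU(1-Q_j)$ are disjoint parts of $U-D$, and both have squared
Hilbert--Schmidt norm $\Tr(Q_j-|Q_jUQ_j|^2)$. Hence
\begin{equation}\label{inv}
D^*D\ge1-\delta/2 .
\end{equation}
So $\phi(U)=\arg(\det U/\det D)\in\real/2\pi\mathbb Z$ is a smooth function on
$\{\delta<2\}$. By compactness we may assume that $U$ minimizes $\delta$ among
the unitaries of this set with the same value of $\phi$. Multiplication by a
block diagonal unitary changes neither $\delta$ nor $\phi$, so we may also
assume that $D$ is positive definite.

Along the curve $e^{itH}U$, with $H$ self-adjoint, the derivatives at $t=0$ are
\[
\dot\delta=2\Tr\big(H\im(UD)\big),\qquad
\dot\phi=\Tr\big(H(1-\re(UD^{-1}))\big),
\]
where $\re X=(X+X^*)/2$ and $\im X=(X-X^*)/2i$. By minimality these two linear
forms in $H$ are linearly dependent.

Suppose first that $\im(UD)=0$. Then $U$ is the sign of the self-adjoint matrix
$UD$, so $U=1-2R$ for a projection $R$. The matrix $B=\mathsf E(R)=(1-D)/2$
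satisfies $0\le B\le1/2$. Therefore $2>\delta=4\Tr(B-B^2)\ge2\Tr R$. Thus
$U=1$ and \eqref{mat} is trivial.

Otherwise there is $\mu\in\real$ with $1-\re(UD^{-1})=\mu\im(UD)$. Complex
conjugation in a basis adapted to the blocks changes the signs of $\mu$ and
$\phi$, so we may take $\mu\ge0$. With $Z=D^{-1}-i\mu D$ the equation says that
\[
UZ=1-iK,\qquad K=K^*.
\]
Applying $\mathsf E$, and taking squared moduli, we find
\begin{equation}\label{EL}
\mathsf E(K)=\mu D^2,\qquad 1+K^2=D^{-2}+\mu^2D^2 .
\end{equation}
In particular $K^2$ commutes with every $Q_j$, with $D$ and with $K$, hence also
with $U=(1-iK)Z^{-1}$. The whole configuration therefore splits over the
eigenspaces $\mathcal H_\kappa=\ker(K^2-\kappa^2)$, $\kappa\ge0$. Accordingly
$\delta=\sum_\kappa\delta_\kappa$ and $\phi=\sum_\kappa\phi_\kappa$. We claim
that each $\phi_\kappa$ has a real representative with
\begin{equation}\label{claim}
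0\le\phi_\kappa\le\varphi_{1-2/m}(\delta_\kappa).
\end{equation}

On $\mathcal H_0$, \eqref{EL} and $D\le1$ force $D=1$, so $U=1$ there. Now
restrict everything to $\mathcal H_\kappa$ with $\kappa>0$. Then
$K=\kappa(1-2R)$, where $R$ is a projection of some rank $\ell$. Let
$Y=1-2\mathsf E(R)$. By \eqref{EL},
\begin{equation}\label{Y}
\kappa Y=\mu D^2,\qquad (1+\kappa^2)D^2=1+\kappa^2Y^2 .
\end{equation}
The eigenvalues $y_i$ of $Y$ thus lie in $[0,1]$, and the weights
$w_i=(1-y_i)/2$ add up to $\ell$. From \eqref{Y} and
$\det U=\det(1-iK)/\det Z$ we obtain
\[
\delta_\kappa=\sum_iw_i\Delta(\kappa,y_i),\qquad
\phi_\kappa=\sum_i(\arctan y_i\kappa-y_i\arctan\kappa)
=\sum_iw_i\Phi(\kappa,y_i).
\]
If $\ell=0$ or $\mu=0$, then $\phi_\kappa=0$. Assume $\ell\ge1$ and $\mu>0$,
and let $y$ be the least of the $y_i$, so that $0<y<1$. Since
$\ell\Delta(\kappa,y)\le\delta_\kappa<2$, we have $y\kappa^2<1$. By \eqref{Y},
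every $y_i$ is a root of
\[
\mu(1+\kappa^2v^2)=\kappa(1+\kappa^2)v .
\]
The second root of this equation is $1/(y\kappa^2)>1$. Hence $Y$ is the scalar
$y$, that is, $Q_jRQ_j=wQ_j$ with $w=(1-y)/2>0$. It follows that each $Q_j$ has
rank at most $\ell$ on $\mathcal H_\kappa$. So
$w=\ell/\dim\mathcal H_\kappa\ge1/m$, or $y\le1-2/m$. Now
$\phi_\kappa=\ell\varphi_y(\delta_\kappa/\ell)$, and \eqref{claim} follows from
Lemma~\ref{scalar}.

Summing \eqref{claim} and using superadditivity, we see that $\phi$ has a
representative in the interval $[0,\varphi_{1-2/m}(\delta)]\subset[0,\pi]$.
Since $J_m$ increases on $[0,\pi]$, this is \eqref{mat}.
\end{proof}

\begin{remark}\label{infinite}
Theorem~\ref{matrix} and \eqref{inv} remain true on a separable Hilbert space
if there are finitely many $Q_j$, the operator $U-1$ is of trace class, and
$\det$ is the Fredholm determinant. Indeed, write $U=e^{iT}$ with $T$
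self-adjoint of trace class, and compress $T$ by finite rank projections which
commute with the $Q_j$ and increase to $1$. The resulting unitaries converge to
$U$ in trace norm.
\end{remark}

We turn to the free group. Let $S=\{g_i^{\pm1}\}$. For $s\in S$ let $Q_s$ be
the projection of $\ell_2(\FF_n)$ onto the span of the reduced words ending in
$s$, and let $Q_e$ be the projection onto $\com\delta_e$. The matrix of
$x\in\M$ has the entry $x(g)$ at each position $(gw,w)$. For $g\ne e$, the words
$gw$ and $w$ lie in different blocks exactly when $w^{-1}$ is a final segment of
$g$. There are $|g|+1$ such $w$, and for two of them one of $gw$, $w$ equals
$e$. Consequently
\begin{equation}\label{count}
\sum_{\substack{s,s'\in S\cup\{e\}\\ s\ne s'}}\|Q_sxQ_{s'}\|_\HS^2
=\E(x)+\|x-\tau(x)\|_2^2,\qquad
\sum_{s\in S}\|[x,Q_s]\|_\HS^2=2\E(x).
\end{equation}

Let $h\in\M$ be self-adjoint of finite energy. Duhamel's formula
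\[
[e^{ih},Q_s]=i\int_0^1e^{ivh}[h,Q_s]e^{i(1-v)h}\,dv
\]
and \eqref{count} show that $\E(e^{ih})\le\E(h)$. Let $h_k$ be the truncations
of $h$ to finite symmetric sets increasing to $\FF_n$. Since
$\|e^{ivh_k}-e^{ivh}\|_2\le|v|\,\|h_k-h\|_2$, these unitaries and their adjoints
converge strongly. As $\E(h_k-h)\to0$, the same formula gives
$\E(e^{ih_k}-e^{ih})\to0$. This will allow us to assume that $h$ is a
polynomial. We may then also assume that $n$ is finite, by passing to a subgroup
generated by finitely many $g_i$.

For a self-adjoint polynomial $h$, let $h'=\sum_jQ_jhQ_j$, where $(Q_j)$ is any
finite orthogonal decomposition of $1$ with all $[h,Q_j]$ of finite rank. Then
$h-h'$ has finite rank and trace $0$. Differentiating $e^{-ivh'}e^{ivh}$ in
$v$, we see that
\begin{equation}\label{W}
U=e^{-ih'}e^{ih}\in1+S_1,\qquad \det U=e^{i\Tr(h-h')}=1,
\end{equation}
where $S_1$ is the trace class. The off-diagonal blocks of $U$ have the same
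norms as those of $e^{ih}$. Its diagonal blocks have determinants $d(Q_j)$,
where
\[
d(Q)=\det\nolimits_{\operatorname{ran}Q}\big(e^{-iQhQ}\,Qe^{ih}Q\big).
\]

\begin{lem}\label{det}
For $s\in S$ we have $d(Q_{s^{-1}})=\overline{d(Q_s)}$. Hence
$\prod_{s\in S}d(Q_s)\ge0$.
\end{lem}

\begin{proof}
Take the decomposition $(Q,1-Q)$ in \eqref{W}. In the identity
\[
U(1-Q+U^*Q)=U(1-Q)+Q,
\]
the second factor on the left and the operator on the right are block
triangular. Taking determinants gives $\overline{d(Q)}=d(1-Q)$. On the other
hand, the right translation $\delta_w\mapsto\delta_{ws}$ commutes with $h$ and
carries the range of $Q_{s^{-1}}$ onto that of $1-Q_s$. So
$d(Q_{s^{-1}})=d(1-Q_s)$.
\end{proof}

It remains to decide what to do with the root. Merging it with one of the $2n$
other blocks leads to the exact profile.

\begin{lem}\label{bubble}
Let $h_k\in\M$ be self-adjoint of finite energy, with
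$\|e^{ih_k}-1\|_2\to0$ and $\tau(h_k)\to2\pi a$, where $0\le a\le1$. Then
$\liminf_k\E(e^{ih_k})\ge2\pi I_n(a)$.
\end{lem}

\begin{proof}
We may assume that the $h_k$ are polynomials and that $\E(e^{ih_k})$ converges
to a number less than $2$. Drop the index $k$, and put $u=e^{ih}$,
$\eta=\|u-1\|_2$ and $\delta=\E(u)+\eta^2$. For large $k$, $\delta$ stays below
a constant less than $2$. Form $U$ as in \eqref{W} from the decomposition
$(Q_s)_{s\in S\cup\{e\}}$. By \eqref{count} its off-diagonal mass is at most
$\delta$. By \eqref{inv}, each $Q_suQ_s$ is invertible on the range of $Q_s$,
with inverse of norm at most $(1-\delta/2)^{-1/2}$.

Fix $s_0\in S$, and apply Theorem~\ref{matrix} with $m=2n$ to $U$ and the
decomposition in which $Q_e$ and $Q_{s_0}$ are merged. (If $n=\infty$, we work
in a finitely generated subgroup and take $m=\infty$.) By the Schur complement
formula, the merged block has determinant $d(Q_{s_0})e^{-i\tau(h)}\sigma$, where
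\[
\sigma=\tau(u)-\big\langle uQ_{s_0}(Q_{s_0}uQ_{s_0})^{-1}Q_{s_0}u\delta_e,
\delta_e\big\rangle,\qquad
|\sigma-1|\le\eta+\eta^2(1-\delta/2)^{-1/2}.
\]
Lemma~\ref{det} now gives $\delta\ge J_{2n}(\tau(h)-\arg\sigma)$. Let
$k\to\infty$.
\end{proof}

For a self-adjoint $x\in\M$ write $G_z=(x-z)^{-1}$. Then
\begin{equation}\label{res}
[G_z,Q_s]=-G_z[x,Q_s]G_z ,
\end{equation}
so $G_z$ has finite energy if and only if $x$ has, and
$\E(G_z)\le|\im z|^{-4}\E(x)$.

\begin{lem}\label{cayley}
If $r$ is not an eigenvalue of $x$, then
\[
\liminf_{\eps\to0^+}\frac2\pi\,\eps^2\E(G_{r+i\eps})\ge I_n(\tau(p_r)).
\]
\end{lem}

\begin{proof}
We may assume $\E(x)<\infty$. The operator
\begin{equation}\label{f}
f_\eps=\frac12+\frac1\pi\arctan\frac{x-r}\eps
=\frac12+\frac1\pi\int_\eps^\infty\re G_{r+iv}\,dv
\end{equation}
has finite energy and tends to $p_r$ in $L_2$ as $\eps\to0$. Moreover
$e^{2\pi if_\eps}=1-2i\eps G_{r+i\eps}^*$. This unitary tends to $1$ in $L_2$
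and has energy $4\eps^2\E(G_{r+i\eps})$. Apply Lemma~\ref{bubble} to
$2\pi f_\eps$.
\end{proof}

Let $L$ be the operator of multiplication by $|g|$ on $\ell_2(\FF_n)$. Suppose
that the matrix $[L,x]$ is bounded, as it is for polynomials. Then
\begin{equation}\label{L}
LG_z\delta_e=-G_z[L,x]G_z\delta_e .
\end{equation}
To see this, start from
$(e^{i\theta L}-1)G_z\delta_e=-G_z[e^{i\theta L},x]G_z\delta_e$. By Duhamel's
formula, checked entry by entry, $[e^{i\theta L},x]/i\theta$ tends strongly to
$[L,x]$ as $\theta\to0$.

We next show that for polynomials the quantity in Lemma~\ref{cayley} is the
perimeter. So let $x$ be a self-adjoint polynomial, with $n$ finite. All the
matrices $K_s=[x,Q_s]$ are supported in $B\times B$ for some finite set
$B\ni e$. Let $\mathsf M$ be the compression to $\ell_2(B)$ of the spectral
measure of $x$. Call $r$ \emph{regular} if there is a matrix $M(r)$ such that
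the total variation of $\mathsf M(dv)-M(r)\,dv$ on $[r-\eps,r+\eps]$ is
$o(\eps)$. Almost every $r$ is regular by the Lebesgue differentiation theorem,
and a regular $r$ is not an eigenvalue. For such $r$ put
\[
\omega(r)=\frac12\sum_{s\in S}\Tr\big(M(r)K_sM(r)K_s^*\big).
\]

\begin{lem}\label{per}
If $r$ is regular, then
\[
\Per(p_r)=\lim_{\eps\to0^+}\frac2\pi\,\eps^2\E(G_{r+i\eps})=2\pi\omega(r).
\]
\end{lem}

\begin{proof}
Let $\E(\cdot,\cdot)$ be the sesquilinear form of $\E$. By \eqref{count} and
\eqref{res},
\begin{equation}\label{two}
\E(G_z,G_w)=\frac12\sum_{s\in S}\Tr(TK_sTK_s^*),\qquad
T=\int\frac{\mathsf M(dv)}{(v-z)(v-\bar w)} .
\end{equation}
Take $z=r+i\alpha\eps$ and $w=r+i\beta\eps$ with fixed real $\alpha,\beta\ne0$.
Since $r$ is regular and the kernel decays quadratically, $\eps T$ tends to
\[
M(r)\int_\real\frac{dv}{(v-i\alpha)(v+i\beta)} .
\]
This integral equals $2\pi/|\alpha+\beta|$ if $\alpha\beta>0$ and $0$
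otherwise. Thus
\begin{equation}\label{lim}
\lim_{\eps\to0^+}\eps^2\E(G_{r+i\alpha\eps},G_{r+i\beta\eps})=
\begin{cases}
4\pi^2\omega(r)(\alpha+\beta)^{-2},&\alpha\beta>0,\\
0,&\alpha\beta<0.
\end{cases}
\end{equation}
The case $\alpha=\beta=1$ is the second equality of the lemma.

In the rest of this proof $C$ depends on $x$ and $r$. The law of $x$ gives mass
at most $C\eps$ to $[r-\eps,r+\eps]$ for all $\eps>0$. Together with \eqref{L},
this yields
\begin{equation}\label{bounds}
\|G_{r\pm iv}\|_2\le Cv^{-1/2},\qquad \|LG_{r\pm iv}\delta_e\|\le Cv^{-3/2}.
\end{equation}
For $f_t$ as in \eqref{f} we have $|p_r-f_t|\le t|G_{r+it}|$. Hence
\[
\|p_r-f_t\|_2^2\le Ct,\qquad \|Lf_t\delta_e\|^2\le C/t .
\]
Consider the seminorm given by
$N_t(b)^2=t^{-1}\sum_g(1-e^{-t|g|})|b(g)|^2$. It satisfies
\[
\tau(p_rP_t(1-p_r))=tN_t(p_r)^2,\qquad N_t(p_r-f_t)\le C,
\]
and
\[
0\le\E(f_t)-N_t(f_t)^2\le\frac t2\|Lf_t\delta_e\|^2\le C .
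\]
So it suffices to prove that $\E(f_t)=(2\omega(r)+o(1))\log(1/t)$. With
$F_v=\re G_{r+iv}$, formula \eqref{f} gives the absolutely convergent integral
\[
\E(f_t)=\frac2{\pi^2}\int_t^\infty
\Big(\int_1^\infty v^2\re\E(F_v,F_{\beta v})\,d\beta\Big)\frac{dv}v .
\]
By \eqref{bounds} and the Cauchy--Schwarz inequality, the inner integrand is at
most $C\beta^{-3/2}$ in modulus. By \eqref{lim} it tends to
$2\pi^2\omega(r)(1+\beta)^{-2}$ as $v\to0$. The inner integral therefore tends
to $\pi^2\omega(r)$, which is what we need.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Inequality \eqref{iso} follows from Lemmas~\ref{cayley} and~\ref{per}. For a
general self-adjoint $x$ we have
$G_{r+i\eps}=i\int_0^\infty e^{itr-\eps t}e^{-itx}dt$. Plancherel's theorem,
applied to each Fourier coefficient, gives
\[
\int_\real\frac2\pi\,\eps^2\E(G_{r+i\eps})\,dr
=(2\eps)^2\int_0^\infty e^{-2\eps t}\E(e^{itx})\,dt .
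\]
So \eqref{TV} follows from Lemma~\ref{cayley} and Fatou's lemma.

We now compute the examples. Let $x=A_\ell$, which we regard as an operator on
$\ell_2(\FF_\ell)$, and let $m=2\ell$. By Kesten's theorem \cite{kesten}, its
law has the density
\[
\rho(r)=\frac{m\sqrt{4(m-1)-r^2}}{2\pi(m^2-r^2)}
\qquad\text{on }\ \Sigma=(-2\sqrt{m-1},2\sqrt{m-1}).
\]
The matrix $K_s$ is supported on $\{e,s\}$, where it equals
$\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. By symmetry,
$\langle F(x)\delta_e,\delta_s\rangle=\tau(xF(x))/m$ for bounded $F$. So the
corresponding $2\times2$ part of $M(r)$ is
\[
\rho(r)\begin{pmatrix}1&r/m\\ r/m&1\end{pmatrix}.
\]
For $B=S\cup\{e\}$ the remaining entries are also polynomial multiples of
$\rho$, again by symmetry, so every $r\in\Sigma$ is regular. We get
$\omega(r)=\omega(r,r)$, where
$\omega(r,r')=m(1-rr'/m^2)\rho(r)\rho(r')$. By Lemma~\ref{per},
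\begin{equation}\label{kes}
2\pi\Per(p_r)=\frac{m(4(m-1)-r^2)}{m^2-r^2},\qquad r\in\Sigma .
\end{equation}
For $\ell=1$ this is the constant $2$. For $\ell\ge2$ and $r\ge0$ put
$y=1-2/m$, $r=2\sqrt{m-1}\cos\theta$ and $y\kappa=\tan\theta$. Since
$4(m-1)=m^2(1-y^2)$, the right side of \eqref{kes} equals $\Delta(\kappa,y)$,
and
\[
2\pi\rho(r)\,|dr|=\Delta(\kappa,y)\,d\theta
=\frac{y\,\Delta(\kappa,y)}{1+y^2\kappa^2}\,d\kappa .
\]
Hence $2\pi\tau(p_r)=\Phi(\kappa,y)$ and
$2\pi\Per(p_r)=J_{2\ell}(2\pi\tau(p_r))$. The last identity extends to $r<0$ by
symmetry. This proves the assertions about equality. Since $I_\ell\to I_\infty$
pointwise, it also proves that $I_n$ is optimal in \eqref{iso} for every
$n\le\infty$.

For the optimality in \eqref{TV}, we use the formula
\[
\E(F(A_\ell))=\iint\Big|\frac{F(r)-F(r')}{r-r'}\Big|^2\omega(r,r')\,dr\,dr' .
\]
It follows from \eqref{two} for linear combinations of resolvents, and by
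density for $F\in C^1(\overline\Sigma)$. Take $F=e^{itf}$, where $f$ is smooth
and nondecreasing, and $f'$ is supported in the interior of a compact interval
$\Sigma_0\subset\Sigma$. The integral outside $\Sigma_0\times\Sigma_0$ is
bounded in $t$. Inside, substitute $r'=r+v/t$ and use dominated convergence.
This gives
\[
V(f(A_\ell))=\lim_{t\to\infty}\frac{\E(e^{itf(A_\ell)})}t
=2\pi\int f'(r)\omega(r)\,dr=\int f'(r)\Per(p_r)\,dr .
\]
If \eqref{TV} holds with a nonnegative continuous function $I$ in place of
$I_n$, the last integral is at least $\int f'(r)I(\tau(p_r))\,dr$. As $f$ is
arbitrary, $I(\tau(p_r))\le\Per(p_r)$ on $\Sigma$ for each $A_\ell$. Hence
$I\le I_n$.
\end{proof}

To obtain \eqref{bob}, we spread the root over many new blocks.

\begin{proof}[Proof of Corollary~\ref{bobkov}]
We may assume that $h$ is a polynomial, that $n$ is finite and that the right
side of \eqref{bob} is less than $2$. Put $u=e^{ih}$. Embed $\ell_2(\FF_n)$ in
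$\com^k\oplus\ell_2(\FF_n\setminus\{e\})$ by sending $\delta_e$ to
$k^{-1/2}(1,\dots,1)$. On the orthogonal complement, extend $h$ by $0$ and $u$
by $1$. As blocks take the $Q_s$, $s\in S$, and the $k$ coordinate lines. All
entries of the compression of $h$ to $\com^k$ equal $\tau(h)/k$, and all those
of $u-1$ equal $(\tau(u)-1)/k$. By \eqref{count}, the unitary $U$ of \eqref{W}
has off-diagonal mass
\[
\E(u)+\|u-\tau(u)\|_2^2+\Big(1-\frac1k\Big)|\tau(u)-1|^2\le\E(u)+\|u-1\|_2^2 .
\]
The determinant of its diagonal part is
\[
e^{-i\tau(h)}\Big(1+\frac{\tau(u)-1}k\Big)^k\prod_{s\in S}d(Q_s).
\]
By Lemma~\ref{det}, its argument tends to $-\tau(h)+\tau(\sin h)$ as
$k\to\infty$. Theorem~\ref{matrix} with $m=\infty$ concludes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{tail}]
Here $c$ and $C$ denote universal constants. We may assume $\tau(p)=a\le1/2$.
We use a theorem of Haagerup, Steenstrup and Szwarc \cite{hss}: for a finitely
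supported sequence $(b_k)_{k\ge0}$, the multiplier
$\lambda(g)\mapsto b_{|g|}\lambda(g)$ has norm on $\M$ at most the trace norm of
the matrix $(b_{j+k}-b_{j+k+2})_{j,k\ge0}$.

Fix a smooth $\chi:\real\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on
$[2,\infty)$, and let $b_k=\chi(k/N)$. The matrix is then supported in
$[0,2N]^2$ and has entries $N^{-1}\psi((j+k)/N)$, where
$\psi(v)=N(\chi(v)-\chi(v+2/N))$. The function $\psi$ is supported in $[-1,2]$
and bounded in $C^2$ uniformly in $N\ge1$, so $\|\widehat\psi\|_1\le C$. Fourier
inversion writes the matrix as an integral of rank one matrices, and shows that
its trace norm is at most $C$.

Let $x$ be the image of $p$ under this multiplier, and
$\eta^2=\sum_{|g|>N}|p(g)|^2$. Then $x$ is self-adjoint and supported on words
of length at most $2N$, and
\[
\|x\|\le C,\qquad\tau(x)=a,\qquad\|x-p\|_2\le\eta,\qquad\|x^2-x\|_2\le C\eta .
\]
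Write $e^{2\pi i\zeta}-1=(\zeta^2-\zeta)\sum_kc_k\zeta^k$, where the series is
entire. The operator $(x^2-x)x^k$ is supported on words of length at most
$2N(k+2)$, and its $L_2$-norm is at most $C^{k+1}\eta$. Summing over $k$, we
obtain for $h=2\pi x$
\[
\|e^{ih}-1\|_2^2+\E(e^{ih})\le CN\eta^2 .
\]
Next, $\gamma(v)=\tau(e^{2\pi i(p+v(x-p))})$ satisfies $\gamma(0)=1$,
$\gamma'(0)=0$ and $|\gamma''|\le4\pi^2\eta^2$. So
$|\tau(\sin h)|\le2\pi^2\eta^2$. Either $\eta^2\ge a/2\pi$, or
$\tau(h-\sin h)\in[\pi a,3\pi a]$. In the second case this number is at distance
at least $\pi a$ from $2\pi\mathbb Z$, and \eqref{bob} gives
$CN\eta^2\ge ca^{2/3}$. This proves the first inequality.

Finally, for $t<a^{1/3}$, integrating it over $a^{-1/3}\le N\le1/t$ gives
\[
\tau(pP_t(1-p))=\int_0^\infty te^{-tN}\sum_{|g|>N}|p(g)|^2\,dN
\ge c\,a^{2/3}\,t\log\frac{a^{1/3}}t .
\]
Since $I_n(a)\le I_2(a)\le Ca^{2/3}$ by Lemma~\ref{scalar}, the second
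inequality follows.
\end{proof}

\section{Applications to hypercontractivity and spectral measures}

The semigroup $(P_t)$ is said to be optimally hypercontractive if, for
$1<p\le q<\infty$,
\begin{equation}\label{hyper}
\|P_t\|_{p\to q}\le1\quad\Longleftrightarrow\quad
t\ge\log\sqrt{\frac{q-1}{p-1}} .
\end{equation}
By the noncommutative version of Gross's theorem \cite{gross,oz}, this is
equivalent to the logarithmic Sobolev inequality
\begin{equation}\label{lsi}
\tau(x^2\log x^2)\le2\E(x),\qquad x\ge0,\quad\|x\|_2=1 .
\end{equation}
Partial results were proved in \cite{jppp,jpppr}, and Ricard and Xu \cite{rx}
obtained \eqref{hyper} for $p=2$ and $q\ge4-\eps_0$. Xie and Zhang \cite{xz}
established \eqref{lsi} by combining a third moment estimate with a cubic
majorant due to Frank and Ivanisvili \cite{fi}. Another proof was given by Yao
\cite{yao}. We show that the third moment estimate is the first term in the
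expansion of \eqref{bob} at $h=0$.

\begin{cor}[Xie and Zhang \cite{xz}]
Every self-adjoint $x\in\M$ satisfies
\begin{equation}\label{sob}
|\tau(x^3)|^{2/3}\le\|x\|_2^2+\E(x).
\end{equation}
Consequently \eqref{lsi} and \eqref{hyper} hold.
\end{cor}

\begin{proof}
We may assume $\E(x)<\infty$. By \eqref{cycloid},
$J_\infty(\phi)\sim|6\phi|^{2/3}$ as $\phi\to0$. Take $h=\eps x$ in \eqref{bob}.
The right side is at most $\eps^2(\|x\|_2^2+\E(x))$, while
$\tau(h-\sin h)=\eps^3\tau(x^3)/6+O(\eps^5)$. This gives \eqref{sob}.

Let $v$ be self-adjoint with $\tau(v)=0$, put $\sigma=\|v\|_2$, and let $d>0$
satisfy $d^2\ge\E(v)-\sigma^2$. For $x=v+\sigma^2/d$ the right side of
\eqref{sob} is at most $(\sigma^2/d+d)^2$. Expanding the cubes, we get
\[
\tau(v^3)\le3\sigma^2d+d^3 .
\]
By continuity we may take $d^2=\E(v)-\sigma^2$. This is the estimate of
\cite{xz}, and the remaining step is theirs. For $x$ as in \eqref{lsi} put
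$\alpha=\tau(x)$, $v=x-\alpha$ and $b=\alpha+d$. Then
$\tau(x^3)\le3b-3\alpha b^2+b^3$. The majorant of \cite{fi}, in the form
\[
t^2\log t^2\le\frac{2t^3}{3b}+(1+2\log b)t^2-2bt+\frac{b^2}3,\qquad t\ge0,
\]
yields $\tau(x^2\log x^2)\le2\E(x)-(b^2-1-\log b^2)\le2\E(x)$.
\end{proof}

Logarithmic Sobolev inequalities control the tails of a Lipschitz element. The
isoperimetric inequality controls its law at every level. We use Connes'
Lipschitz seminorm $\|[L,x]\|$.

\begin{teo}\label{density}
Let $x\in\M$ be self-adjoint and nonconstant, with
$\Lambda=\|[L,x]\|<\infty$. Let $\rho$ be the density of the absolutely
continuous part of its law. Then
\begin{equation}\label{levy}
\rho(r)\ge\Lambda^{-1}I_n(\tau(p_r))\qquad\text{for almost every }r,
\end{equation}
and the spectrum of $x$ is an interval $[\alpha,\beta]$ of length at most
$(\pi+1)\Lambda$. If $x$ is a polynomial, there is $c_x>0$ such that
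\begin{equation}\label{semi}
\rho(r)\ge c_x\sqrt{(r-\alpha)(\beta-r)}\qquad
\text{for almost every }r\in[\alpha,\beta].
\end{equation}
\end{teo}

\begin{proof}
Let $G=G_{r+i\eps}$ and $u=1+2i\eps G$. Then $G^*u=G$, so \eqref{L} gives
\[
4\eps^2\E(G)=\langle Lu\delta_e,u\delta_e\rangle
=-2i\eps\langle[L,x]G\delta_e,G\delta_e\rangle\le2\eps\Lambda\|G\|_2^2 .
\]
Now $\eps\|G\|_2^2/\pi$ is the Poisson integral of the law of $x$, which
converges to $\rho(r)$ almost everywhere. So \eqref{levy} follows from
Lemma~\ref{cayley}.

Let $\alpha<\beta$ be the extreme points of the spectrum and
$F(r)=1-\tau(p_r)$. Since $\tau$ is faithful, $0<F<1$ on $(\alpha,\beta)$. Thus
$\rho>0$ almost everywhere there, and the spectrum is $[\alpha,\beta]$. By
Lemma~\ref{scalar}, $I_n\ge I_\infty$. The nondecreasing function
$r\mapsto\int_0^{F(r)}da/I_\infty(a)$ therefore has derivative at least
$1/\Lambda$ almost everywhere on $(\alpha,\beta)$. By \eqref{cycloid},
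$da/I_\infty(a)=d\psi/2$ on $[0,a_\infty]$, where $0\le\psi\le\pi/2$. Hence
\[
\frac{\beta-\alpha}\Lambda\le\int_0^1\frac{da}{I_\infty(a)}
=\frac\pi2+\pi(1-2a_\infty)=\pi+1 .
\]

Suppose now that $x$ is a polynomial, and use the notation of Lemma~\ref{per}.
The matrix $M(r)$ is positive and its diagonal entries equal $\rho(r)$, so
$\|M(r)\|\le|B|\rho(r)$. By \eqref{count},
$\omega(r)\le|B|^2\E(x)\rho(r)^2$. Then \eqref{iso} gives
\[
\rho\ge c\min(F,1-F)^{1/3}\quad\text{almost everywhere,}
\]
with $c>0$ depending on $x$. So $(F^{2/3})'\ge2c/3$ almost everywhere on
$\{0<F\le1/2\}$, and similarly for $1-F$ at the other end. It follows that
$\min(F,1-F)^{2/3}\ge c'\min(r-\alpha,\beta-r)$. Inserting this in the last
display proves \eqref{semi}.
\end{proof}

By \eqref{semi}, the density of a self-adjoint polynomial in free Haar unitaries
cannot tend to $0$ at an interior point of its spectrum. In particular it has no
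cusp of this kind. The operators $A_\ell$, $\ell\ge2$, show that the exponent
$1/2$ at the edges is optimal.

\begin{remark}
Connes' distance between two states of $C_r^*(\FF_n)$ is the supremum of their
difference over the self-adjoint $x$ with $\|[L,x]\|\le1$. Theorem~\ref{density}
shows that the state space has diameter at most $\pi+1$. Antonescu and
Christensen \cite{ac} obtained the bound $5$.
\end{remark}

We close with the question left open in the introduction: does
$\Per(p)\ge I_n(\tau(p))$ hold for every projection of $\M$? Lemma~\ref{bubble}
needs no regularity. The missing step is a substitute for Lemma~\ref{per}, which
would compare the perimeter of an arbitrary $p$, without loss, with the energy
of $e^{ih}$ for suitable $h$ close to $2\pi p$.

\end{document}
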